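\documentclass[manuscript]{emulateapj}
\usepackage{amsmath}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{}{,}

\shorttitle{A sharp quantum equivalence principle}

\begin{document}
\def\cA{{\cal A}}
\def\cM{{\cal M}}

\title{THE PRICE OF A FIREWALL: A SHARP QUANTUM EQUIVALENCE PRINCIPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{TI16} proposed that the heat felt near a black hole horizon is an inertial effect. We turn this principle into an inequality with the best possible constant. On a stretch of outgoing light rays of affine width $L$, every state of free-fall energy $E$ lies within relative entropy $\pi LE/2$ of the Unruh vacuum. This holds in every chiral conformal field theory, and for all partial waves of a free massless scalar field in four dimensions at once. Unlike earlier Bekenstein-type bounds, it needs no assumption about the state outside the region and has no remainder term. The entire radiation leaving the horizon after retarded time $u$ is therefore within relative entropy $(E/4T)e^{-2\pi Tu}$ of equilibrium at the Hawking temperature $T$. The same bound shows that, on a fixed background, a virtual firewall can neither return information nor disentangle Hawking pairs. Both tasks cost real energy, exponentially large in $u$.
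\end{abstract}

\section{Introduction \label{intro}}

\noindent A woman in a falling lift releases two coins and watches them hang beside her. If the lift is wide enough, she will also see them drift together. The classical equivalence principle comes with an error estimate, set by the curvature and the size of the cabin, and this estimate tells her how far to trust it.

The quantum version needs such an estimate too. An accelerated detector finds the vacuum warm \citep{Unru76}, and a detector held near a black hole is accelerated. \citet{TI16} concluded that its heating is as fictitious as centrifugal force, and called this a quantum equivalence principle (QEP). They argued further that Hawking pairs \citep{Hawk75} are never entangled, and that the fictitious heat can do the work of the firewall of \citet[henceforth AMPS]{AMPS13}. Their argument is qualitative. In support of its first part, the Hawking and Unruh temperatures are known to agree at the horizon \citep{Sing11}, and a detector's response in a regular state tends to Hawking's value at late times \citep{Fred90}. But a firewall is a matter of correlations among many quanta. To discuss it we need an estimate that covers all observables and all states.

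The natural measure of error is the relative entropy $S$ between the actual state and the vacuum \citep{Arak76}, which \citet{Casi08} connected with the bound of \citet{Beke81}. \citet{Long24} proved that $S\le 2\pi RE$ in a region of width $2R$, for vector states that agree with the vacuum everywhere outside it. \citet{Holl25} admitted more states by adding to the right side the relative entropy of the whole exterior. Our region will be the late radiation, and its exterior includes the early radiation, which may be arbitrarily far from the vacuum. We shall show that for fields on a horizon this extra term can be dropped, and the coefficient halved.

\medskip\noindent\textit{The setting.} Set $\hbar=c=k_B=1$, and take a Schwarzschild hole with surface gravity $\kappa=2\pi T$. Label the outgoing rays by the Kruskal coordinate $U$. The horizon is at $U=0$, and outside it $U=-\kappa^{-1}e^{-\kappa u}$, where $u$ is retarded time. Let $\cA(a,b)$ be the von Neumann algebra of the outgoing field on the rays $a<U<b$.

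We assume that these algebras form a local M\"obius covariant net. That is, they grow with the interval and commute for disjoint intervals. They transform covariantly under a continuous unitary representation of the fractional linear maps of $U$, with translation generator $P\ge0$. There is a unique invariant vector $\Omega$, which is cyclic. Every chiral conformal field theory, free or not, is of this kind. So is the outgoing part of a free massless scalar field on the four-dimensional Kruskal spacetime, whose data on the past horizon consist of one chiral current for each spherical harmonic. The state $\omega$ defined by $\Omega$ is the Unruh vacuum \citep{Unru76,Dapp11}.

We use some standard consequences \citep{Gabb93,Guid96}. The vector $\Omega$ spans the kernel of $P$, and is cyclic and separating for each interval. The modular group $\sigma_t={\rm Ad}\,\Delta^{it}$ of an interval is the M\"obius flow that fixes its ends; for $(a,\infty)$ it multiplies $U-a$ by $e^{-2\pi t}$. As $t\to\infty$, $\Delta^{it}$ tends weakly to the projection on $\Omega$. Reflections of $U$ are antiunitary symmetries. For the exterior, $U<0$, the modular flow is translation in $u$. Hence static observers find $\omega$ exactly thermal, at the blueshifted value of $T$. This is the inertial heat.

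A \textit{state} $\varphi$ will mean any density matrix on this Hilbert space. Its \textit{free-fall energy} is $E=\varphi(P)$, the integral of $\langle T_{UU}\rangle$ over all the rays. Write $S(a,b)$ for the relative entropy $S(\varphi\|\omega)$ on $\cA(a,b)$. Let
\begin{equation}
\beta_{ab}(x)=\frac{(x-a)(b-x)}{b-a}
\end{equation}
for $a<x<b$, and $\beta_{ab}=0$ elsewhere.

\medskip\noindent\textbf{Theorem (sharp QEP).} \textit{For every state and every bounded interval,}
\begin{equation}
S(a,b)\le\frac{\pi}{2}\,(b-a)\,E. \label{main}
\end{equation}
\textit{The constant cannot be lowered in any nontrivial theory. More generally, if $\nu$ is a positive $\sigma$-finite measure on bounded intervals with $\int\beta_{ab}(x)\,d\nu(a,b)\le1$ for all $x$, then}
\begin{equation}
\int S(a,b)\,d\nu(a,b)\le2\pi E. \label{weighted}
\end{equation}

\medskip
The proof uses the monotonicity, convexity and weak lower semicontinuity of relative entropy \citep{Ohya93}, and two further known results.

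The first is Araki's perturbation theory (\citealt{Arak73}; \citealt{Ohya93}, ch.~12). Given a faithful normal positive functional $\psi$ on a von Neumann algebra and a self-adjoint element $h$, it defines another such functional $\psi^h$, formally $\exp(\ln\psi+h)$, with $(\psi^k)^h=\psi^{k+h}$. The Connes cocycle $\Gamma_t=(D\psi^h\!:\!D\psi)_t$ obeys
\begin{equation}
\dot\Gamma_t=i\,\Gamma_t\,\sigma^\psi_t(h),\qquad\Gamma_0=1, \label{cocycle}
\end{equation}
and the modular group of $\psi^h$ is ${\rm Ad}\,\Gamma_t\circ\sigma_t^\psi$. The function $\psi(\Gamma_t)$ extends continuously to $-1\le{\rm Im}\,t\le0$, is analytic inside this strip, and equals $\psi^h(1)$ at $t=-i$. The partition function $Z(h)=\omega^h(1)$ satisfies
\begin{equation}
\ln Z(h)=\sup_\psi\,[\psi(h)-S(\psi\|\omega)], \label{gibbs}
\end{equation}
where $\psi$ runs over normal states.

The second is the quantum null energy condition (QNEC) of \citet{Bous16}, in the form proposed by \citet{Wall17} and proved by \citet{Ceyh20}. We use the version of \citet[Theorem~1]{Faul26}, which needs no energy assumption. Let $D_\psi(x)$ be $S(\psi\|\omega)$ on $\cA(x,\infty)$, and suppose it is finite for some $x$. Then $D_\psi$ is convex and non-increasing, and continuously differentiable on open sets where it is finite. Moreover, for $x<y$,
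\begin{equation}
D_\psi(x)=D_\psi(y)+2\pi\int_x^y\Theta_\psi(x')\,dx', \label{qnec}
\end{equation}
where $\Theta_\psi(x)$ is the infimum of $\langle P\rangle$ over vectors that reproduce $\psi$ on $\cA(x,\infty)$.

The QNEC controls only differences of half-line entropies. The first two steps below supply the link to a bounded interval.

\medskip\noindent\textit{Step 1: free energies add.} Fix $a<y$, and put $\cM=\cA(a,\infty)$, $\cM_1=\cA(a,y)$, $\cM_2=\cA(y,\infty)$. All perturbations are taken on $\cM$. We claim that, for self-adjoint $h\in\cM_1$ and $k\in\cM_2$,
\begin{equation}
Z(h+k)=Z(h)\,Z(k). \label{add}
\end{equation}
Physically, the modular flow runs one way, so two obstacles in it exert no Casimir force on each other.

Let $\sigma^k$ be the modular group of $\omega^k$, and take $m\in\cM_1$. For $t\ge0$, $\sigma_t(m)$ stays in $\cM_1$ and so commutes with $k$. Then
\[
\frac{d}{dt}\,\sigma^k_{-t}\big(\sigma_t(m)\big)=-i\,\sigma^k_{-t}\big([k,\sigma_t(m)]\big)=0,
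\]
and therefore
\begin{equation}
\sigma^k_t(m)=\sigma_t(m)\qquad(t\ge0). \label{same}
\end{equation}
Since $\omega^k$ is invariant under $\sigma^k$, we get $\omega^k(m)=\omega^k(\sigma_t(m))$ for $t\ge0$. As $t\to\infty$, $\sigma_t(m)\Omega=\Delta^{it}m\Omega$ tends weakly to $\omega(m)\Omega$. Because $\Omega$ is cyclic for the commutant of $\cM$, the bounded family $\sigma_t(m)$ tends $\sigma$-weakly to $\omega(m)1$. Thus
\begin{equation}
\omega^k(m)=Z(k)\,\omega(m)\qquad(m\in\cM_1). \label{blind}
\end{equation}

By (\ref{same}), the cocycles $(D\omega^{k+h}\!:\!D\omega^k)_t$ and $(D\omega^h\!:\!D\omega)_t$ solve the same equation (\ref{cocycle}) for $t\ge0$. They are therefore equal there, and their Dyson series lies in $\cM_1$. So (\ref{blind}) gives
\[
\omega^k\big((D\omega^{k+h}\!:\!D\omega^k)_t\big)=Z(k)\,\omega\big((D\omega^h\!:\!D\omega)_t\big)
\]
for $t\ge0$. Both sides are analytic in the strip and agree on a half-line of its boundary. By Schwarz reflection they agree throughout. Setting $t=-i$ gives (\ref{add}).

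\medskip\noindent\textit{Step 2: entropy costs add.} For $i=1,2$ and a Hermitian normal functional $\chi$ on $\cM_i$, define
\[
\Sigma_i(\chi)=\inf\{D_\psi(a):\ \psi=\chi\ {\rm on}\ \cM_i\}.
\]
Here $\psi$ runs over normal states of $\cM$, and the infimum of the empty set is $+\infty$. Each such $\psi$ is given by a vector, since $\cM$ has a cyclic and separating vector. We claim that every state $\varphi$ obeys
\begin{equation}
\Sigma_1(\varphi)+\Sigma_2(\varphi)\le D_\varphi(a). \label{split}
\end{equation}

The function $\Sigma_i$ is convex. To see that it is lower semicontinuous, consider the weakly closed set of states with $D_\psi(a)\le C$. Monotonicity, applied to the algebra generated by a projection $p$, gives
\[
\psi(p)\ln[1/\omega(p)]\le C+\ln2 .
\]
So $\psi(p_n)\to0$ uniformly on this set whenever the projections $p_n$ decrease to zero, and the set is weakly compact \citep[Theorem III.5.4]{Take79}. Its image under restriction to $\cM_i$ is then weakly compact. The set $\{\Sigma_i\le C_0\}$ is the intersection of these images over $C>C_0$, so it is closed.

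By (\ref{gibbs}), the Legendre transform of $\Sigma_i$ is $\ln Z$, restricted to self-adjoint elements of $\cM_i$. The Fenchel--Moreau theorem gives $\Sigma_i(\varphi)=\sup_{h\in\cM_i}[\varphi(h)-\ln Z(h)]$. Adding the two formulas and using (\ref{add}),
\[
\Sigma_1(\varphi)+\Sigma_2(\varphi)=\sup_{h,k}\,[\varphi(h+k)-\ln Z(h+k)].
\]
By (\ref{gibbs}) again, this is at most $D_\varphi(a)$, which proves (\ref{split}).

In passing, monotonicity and M\"obius covariance turn (\ref{split}) into
\begin{equation}
S(a,y)+S(y,b)\le S(a,b). \label{super}
\end{equation}
Such superadditivity is familiar when the reference state is a product. Here it holds although $\omega$ is strongly entangled across $y$.

\medskip\noindent\textit{Step 3: two tangent lines.} Suppose for now that $\varphi$ is a vector state with $E<\infty$, and that $D=D_\varphi$ is finite somewhere. Since $\Theta_\varphi\le E$, equation (\ref{qnec}) shows that $D$ is finite everywhere and $0\le-D'\le2\pi E$. Hence $\mu=D''$ is a positive measure of total mass at most $2\pi E$.

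Let $\psi$ agree with $\varphi$ on $\cM_2$ and have $D_\psi(a)<\infty$. The convex function $D_\psi$ coincides with $D$ on $[y,\infty)$ and lies above its tangent at $y$. Taking the infimum over $\psi$,
\begin{equation}
\Sigma_2(\varphi)\ge D(y)-(y-a)D'(y). \label{tan2}
\end{equation}

Now let $\psi$ agree with $\varphi$ on $\cM_1$ instead, again with $D_\psi(a)<\infty$. For $z\ge0$, let $\bar D_\psi(z)$ be its relative entropy on $(a,a+1/z)$, so that $\bar D_\psi(0)=D_\psi(a)$. The symmetry $U\mapsto1/(U-a)$ carries this interval to $(z,\infty)$. By the QNEC, $\bar D_\psi$ and $\bar D_\varphi$ are therefore convex for $z\ge0$ and continuously differentiable for $z>0$. They coincide for $z\ge z_0=1/(y-a)$. The tangent at $z_0$ gives
\begin{align}
\Sigma_1(\varphi)&\ge\bar D_\varphi(z_0)-z_0\bar D_\varphi'(z_0)\nonumber\\
&=\partial_y\big[(y-a)S(a,y)\big]. \label{tan1}
\end{align}

Insert (\ref{tan2}) and (\ref{tan1}) in (\ref{split}). For every $y>a$,
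\begin{align*}
\partial_y\big[(y-a)S(a,y)\big]&\le D(a)-D(y)+(y-a)D'(y)\\
&=\int_a^y(x-a)\,d\mu(x).
\end{align*}
Integrate over $a<y<b$. The lower limit contributes nothing, because $S(a,y)\le D(a)<\infty$. Dividing by $b-a$, we find
\begin{equation}
S(a,b)\le\int\beta_{ab}(x)\,d\mu(x). \label{local}
\end{equation}
Integration against $\nu$ now gives (\ref{weighted}) for these states.

\medskip\noindent\textit{Step 4: all states.} Take an operator localized in a bounded interval, and smear it over translations with a smooth function of compact support. Call the result $X$. The vectors $X\Omega$ span a dense, translation-invariant subspace of the domain of $P$. This subspace is therefore a core for $P$, and hence for $P^{1/2}$. Each unit vector in it has the form $Y\Omega$ with $Y$ in some $\cA(-r,r)$. By locality its state obeys $\varphi\le\|Y\|^2\omega$ on $\cA(r,\infty)$. So $D(r)\le2\ln\|Y\|$, and Step 3 applies.

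Any unit vector of finite energy is a limit of such vectors, with converging energies. Lower semicontinuity and Fatou's lemma carry (\ref{weighted}) to the limit. Convexity extends it to mixed states, and for $E=\infty$ there is nothing to prove. Finally, $\beta_{ab}\le(b-a)/4$, so we may take for $\nu$ a single point mass of weight $4/(b-a)$. This gives (\ref{main}).

\medskip\noindent\textit{Step 5: the constant.} Take a non-scalar self-adjoint element of $\cA(-\frac12,\frac12)$, and average it smoothly over a small neighbourhood of the identity in the M\"obius group. The result $h$ is still non-scalar and lies in $\cA(-1,1)$. For small $\epsilon>0$, $\xi=e^{i\epsilon h}\Omega$ is a smooth vector not proportional to $\Omega$, so $0<E<\infty$. For $R\ge1$ it is a unitary excitation localized in $(-R,R)$, and its relative entropy equals its modular energy \citep{Long20,Long24}:
\[
S(-R,R)=-\langle\xi,\ln\Delta\,\xi\rangle=\pi RE-\frac{\pi}{R}\langle\xi,K\xi\rangle .
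\]
Here $K$ is the generator belonging to the vector field $U^2\partial_U$. As $R\to\infty$, $S/(2RE)\to\pi/2$. Dilations and translations transfer this example to any given interval. The proof is complete.

\medskip\noindent\textit{The view from the platform.} The rays that leave after retarded time $u$ fill the interval $(-\ell,0)$, where $\ell=\kappa^{-1}e^{-\kappa u}$. Their partners fill $(0,\ell)$. By (\ref{main}),
\begin{align}
S_{\rm out}(u)\equiv S(-\ell,0)&\le\frac{E}{4T}\,e^{-\kappa u}, \label{out}\\
S_{\rm pair}(u)\equiv S(-\ell,\ell)&\le\frac{E}{2T}\,e^{-\kappa u}. \label{pair}
\end{align}
The origin of $u$ fixes the free-fall frame in which $E$ is measured, and the product $Ee^{-\kappa u}$ does not depend on it. By Pinsker's inequality, the probability of any outcome of any measurement on $\cA(-\ell,0)$ differs from its thermal value by at most $(E/8T)^{1/2}e^{-\kappa u/2}$. The measurement may last forever and involve every partial wave.

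There is also a cumulative bound. The measure $2\,d\ell/\ell^2$ on the intervals $(-\ell,0)$ is admissible in (\ref{weighted}), since $\int_s^\infty2s(\ell-s)\ell^{-3}d\ell=1$ for every $s>0$. Hence
\begin{equation}
\kappa\int_{-\infty}^{\infty}S_{\rm out}(u)\,e^{\kappa u}\,du\le\frac{E}{2T}.
\end{equation}

\medskip\noindent\textit{The view from the lift.} The theorem also covers a spherical cabin of radius $R$ in flat spacetime, containing a free massless scalar field. Let $F$ be a real test function supported in $|t|+|{\bf x}|<R$. Its one-particle wave function at momentum $k{\bf n}$ is the Fourier transform in $s$ of $\int\delta(s-t+{\bf n}\cdot{\bf x})F\,d^4x$, which is real and supported in $|s|<R$. The one-particle measure is proportional to $k\,dk\,d{\bf n}$, which is that of one chiral current for each spherical harmonic. Under this identification the Hamiltonian is $P$, and the algebra of the cabin lies in $\cA(-R,R)$. So every state of total energy $E$ has
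\begin{equation}
S_{\rm cabin}\le\pi RE.
\end{equation}

\medskip\noindent\textit{The price of information.} Suppose a message $i$, chosen with probability $p_i$, is reradiated as a state $\varphi_i$. Let $E$ be the average energy of these states, and let a receiver make any measurement on $\cA(-\ell,0)$. The information ${\cal I}$ he gains is the mean relative entropy of his outcome distributions with respect to their average. Replacing that average by the distribution in $\omega$ can only increase the mean. Monotonicity and (\ref{out}) then give
\begin{equation}
E\ge4T\,{\cal I}\,e^{\kappa u}, \label{info}
\end{equation}
with ${\cal I}$ in nats. For a general interval of width $L$, the same argument gives ${\cal I}\le\pi LE/2$. This is a version, with an explicit coefficient, of the limit on communication found by \citet{Bous17}.

\medskip\noindent\textit{The price of disentanglement.} Take $n$ partial waves of the scalar field. Each is a current $j$ with vacuum correlation $-[2\pi(U-U'-i0)^2]^{-1}$, so that $[j(f),j(g)]=i\int f\,dg$. Let $\theta$ rise linearly from $0$ to $2\pi$ as retarded time runs from $u$ to $u+\tau$. On these rays put
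\[
f=\pi^{-1/2}\sin\theta,\qquad g=\pi^{-1/2}(1-\cos\theta),
\]
and put $f=g=0$ elsewhere. Write $\tilde f(U)=f(-U)$, and likewise for other functions. Then $q=j(f)$ and $p=j(g)$ are canonical variables for a Hawking mode, and $\tilde q=-j(\tilde f)$ and $\tilde p=j(\tilde g)$ are canonical variables for its partner. The $2n$ observables $q-\tilde q$ and $p+\tilde p$ commute. Collect them in a vector $\zeta$, and set $W=\varphi(|\zeta|^2)/2n$.

In the vacuum, $\zeta$ is Gaussian with mean zero. In retarded time the correlation kernel is $-(\kappa^2/8\pi)\sinh^{-2}[\kappa(\delta u-i0)/2]$ on one side of the horizon, and $-(\kappa^2/8\pi)\cosh^{-2}(\kappa\,\delta u/2)$ across it. The symmetrized Fourier transforms, at frequency $s$, are $(s/2)\coth(\pi s/\kappa)$ and $-(s/2)/\sinh(\pi s/\kappa)$. So for $F=f\cos\alpha+g\sin\alpha$, with transform $\hat F$ and derivative $\dot F$ in retarded time,
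\begin{align*}
\omega\big(j(F+\tilde F)^2\big)&=\frac1\pi\int_0^\infty s\tanh\!\Big(\frac{\pi s}{2\kappa}\Big)|\hat F(s)|^2\,ds\\
&\le\frac{\pi}{2\kappa}\int\dot F^2=\frac{\pi}{2T\tau}\equiv v .
\end{align*}
The vacuum covariance of $\zeta$ is thus at most $v$ times the identity.

If every pair is unentangled, then $W\ge1$ \citep{Duan00}. It follows that in the Unruh vacuum these pairs are entangled as soon as $\tau>\pi/2T$. A long wavelength, which \citet{TI16} expected to prevent entanglement, makes this test easier to pass.

AMPS impose a different condition. Let $B$ denote the $n$ Hawking modes, $\tilde B$ their partners, and $B_0$ a subsystem of the earlier radiation with finite von Neumann entropy $H(B_0)$. Their condition is that the new modes do not add to this entropy: $H(BB_0)\le H(B_0)$. Strong subadditivity then gives $H(B|\tilde B)\ge0$ for the conditional entropy, as in \citet{Math09}. The uncertainty relation of \citet{Fran13}, for states with finite entropies, reads
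\[
H(q|\tilde B)+H(p|\tilde B)\ge n\ln2\pi+H(B|\tilde B).
\]
Measuring $\tilde q$ or $\tilde p$ on the partners can only raise the terms on the left. Their sum is thus at most the sum of the Shannon entropies of $q-\tilde q$ and $p+\tilde p$, which is at most $n\ln(2\pi eW)$. Hence the AMPS condition implies $W\ge1/e$.

In either case $W\ge w$, with $w=1$ or $w=1/e$. Monotonicity and the classical form of (\ref{gibbs}) give, for $0\le2\lambda v<1$,
\begin{align*}
S_{\rm pair}&\ge\lambda\,\varphi(|\zeta|^2)-\ln\omega\big(e^{\lambda|\zeta|^2}\big)\\
&\ge2n\lambda w+n\ln(1-2\lambda v).
\end{align*}
(The same inequality, applied to each canonical variable separately, shows that all second moments are finite when $E<\infty$. The mode entropies used above are therefore finite.) If $v<w$, choose $1-2\lambda v=v/w$ and use (\ref{pair}):
\begin{equation}
E\ge2nT\,e^{\kappa u}\left(\frac wv-1-\ln\frac wv\right). \label{wall}
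\end{equation}
For example, $\tau=12/T$ gives $E>1.5\,nTe^{\kappa u}$ under either condition. We do not claim that the coefficient in (\ref{wall}) is optimal.

\medskip
The sharp QEP is closest in form to the bounds of \citet{Long24} and \citet{Holl25}. Theirs apply to a wider class of theories, including massive and interacting ones in any dimension. For localized excitations of a conformal theory, the slope $\pi RE$ was already known \citep{Long20}; what we have shown is that no state exceeds it. Non-localized classical wave packets have been treated, with a boundary term, by \citet{Holl26}. \citet{Karm26} bound the null energy needed for a prescribed entropy profile in two dimensions, whereas (\ref{wall}) starts from the state of finitely many modes.

\section*{Summary \label{sum}}

\noindent For the fields considered here, the outcome is as follows.
\begin{enumerate}
\item The heat at a horizon is inertial, up to a known error. In any state of free-fall energy $E$, the radiation leaving after time $u$ is within relative entropy $(E/4T)e^{-\kappa u}$ of pure acceleration radiation. The coefficient is optimal and independent of the number of species.
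\item Inertial heat cannot serve as a firewall. Returning information after time $u$, or disentangling long-wavelength pairs emitted then, takes real energy at least of order $Te^{\kappa u}$ for each nat or each pair.
\end{enumerate}

\noindent The first statement proves and sharpens the main proposal of \citet{TI16}. The second shows that their resolution of the AMPS paradox cannot be kept along with it. The Unruh vacuum has $E=0$, is as hot as the static observer says it is, and has its pairs entangled.

The result has limits. It concerns the outgoing modes as they leave the horizon, before the potential barrier mixes them with incoming ones. It does not cover interacting fields in four dimensions, for which bounded null intervals are not expected to carry observables. The energy $E$ is a total over all rays. But (\ref{info}) and (\ref{wall}) depend only on the state in $(-\ell,\ell)$, so no operation on the other rays can bring $E$ below them.

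The geometry has also been held fixed. By (\ref{info}), a single nat that leaves after $u\sim\kappa^{-1}\ln(M/T)$ needs an energy comparable with the mass $M$ of the hole, and back-reaction can then no longer be ignored. So we have not shown that information is lost, or that real holes have firewalls. We have shown that a mechanism which returns information late, at low free-fall energy, must go beyond local field theory of this kind on the classical background.

We end with a question. The proof rests on the exact additivity (\ref{add}), which holds because the modular flow on a horizon runs in one direction. In the bulk of an interacting theory, obstacles do exert forces on one another, though these weaken with distance. Is that weaker property enough to give $S\le{\rm const}\times RE$ for every state in a four-dimensional cabin?

\section*{Acknowledgement}

The question addressed here is due to \citet{TI16}. The idea of minimizing over all extensions of a local state, used in Step 2, is adapted from \citet{Wall17}. Step 3 depends on the unrestricted QNEC of \citet{Faul26}, at present a preprint.

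\end{document}
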